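\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lc}{lc}

\begin{document}

\title[An explicit monoid algebra with all length sets]{On an explicit monoid algebra in which \\ every nonempty subset of $\nn_{\ge 2}$ is a length set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geroldinger and Gotti proved that a monoid algebra can satisfy the ascending chain condition on principal ideals and still have all nonempty subsets of $\nn_{\ge 2}$ among its length sets. We give a short, self-contained proof by writing down the atoms of a suitable monoid of exponents.
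\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $D$ be an integral domain, and let $b \in D$ be a nonzero nonunit. The length set $\mathsf L(b)$ consists of those $\ell \in \nn$ for which $b$ is a product of $\ell$ atoms. The ascending chain condition on principal ideals (ACCP) guarantees that $\mathsf L(b)$ is nonempty, but not that it is finite. Unless $b$ is an atom, $\mathsf L(b)$ is contained in $\nn_{\ge 2}$, and one may ask which subsets of $\nn_{\ge 2}$ arise in this way.

For finite sets, several realization theorems are available. Kainrath~\cite{Ka99} realized all finite nonempty subsets of $\nn_{\ge 2}$ in any Krull monoid with infinite class group and prime divisors in all classes, and Frisch~\cite{Fr13} did so in the ring of integer-valued polynomials over $\mathbb Z$. Geroldinger and Schmid~\cite{GS18} realized each such set in a suitable numerical monoid. For arbitrary sets, Geroldinger and Gotti obtained the following result \cite[Theorem~1.1]{GG25}, and the purpose of this note is to give it a simpler proof.

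\begin{theorem} \label{thm:main}
For every integral domain $D$ satisfying the {\rm ACCP}, there is a positive submonoid $M$ of a $\qq$-vector space such that $D[M]$ satisfies the {\rm ACCP} and has each nonempty subset of $\nn_{\ge 2}$ as a length set.
\end{theorem}

The proof in~\cite{GG25}, which is the only earlier one we know of, treats one set $L$ at a time. It realizes a finite part of $L$ by the theorem of Geroldinger and Schmid, and then adds the remaining lengths recursively by adjoining rescaled numerical monoids. The ACCP for the union is derived from a result on sums of a monoid satisfying the ACCP and an $s$-noetherian monoid. Finally, the monoids obtained for the various sets $L$ are combined in a coproduct.

Our proof needs none of these steps. If $p_\ell$ is the $\ell$-th prime, then $(\ell-1)/p_\ell$ is a sum of reciprocals of primes in only one way, and this sum has $\ell-1$ terms. We place an element $b_L$ in a new direction and adjoin the differences $b_L - (\ell-1)/p_\ell$, for $\ell \in L$, to the reciprocals of the primes. The new coordinate forces each factorization of $b_L$ to contain exactly one of these differences, and so its length is $1 + (\ell-1) = \ell$. Finite and infinite sets are handled alike, and all at once.

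Several ingredients come from earlier work. From~\cite{GG25} we keep the monoid $\langle 1/p : p \in \pp \rangle$ as the source of the ACCP, the use of one coordinate for each set $L$, and the passage to monomials. Separating lengths by distinct primes in the denominators already occurs in \cite[Proposition~3.2]{GS18}. Adjoining a complementary factor in order to force a divisibility relation is a familiar device (see, for instance, \cite{Ro93, DGH26}). Our contribution is the choice of generators in~\eqref{eq:generators}, which makes the factorizations of $b_L$ visible at once.

Section~\ref{sec:background} fixes the terminology. In Section~\ref{sec:realization}, we define $M$ and determine the factorizations of the elements $b_L$ (Proposition~\ref{prop:realization}). In Section~\ref{sec:proof}, we pass to $D[M]$ and prove Theorem~\ref{thm:main}.

\section{Background}
\label{sec:background}

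\subsection{General Notation}

The symbols $\pp$, $\nn$, and $\nn_0$ stand for the primes, the positive integers, and the nonnegative integers. We write $p_\ell$ for the $\ell$-th prime, so that $p_\ell > \ell$. For $q \in \qq$, we let $\mathsf d(q)$ be the least $d \in \nn$ with $dq \in \mathbb Z$.

\subsection{Monoids and Factorizations}

Let $V$ be a $\qq$-vector space with a fixed basis. An additive submonoid $M \subseteq V$ is \emph{positive} if all coordinates of all its elements are nonnegative; in this case $0$ is its only unit. Such a monoid satisfies the ACCP if and only if there is no sequence $(m_n)_{n \ge 0}$ in $M$ with $m_{n-1} - m_n \in M \setminus \{0\}$ for all $n \in \nn$. Similarly, a domain satisfies the ACCP if and only if, whenever nonzero elements satisfy $f_{n-1} = f_n g_n$ for all $n \in \nn$, almost all $g_n$ are units.

Suppose that a positive monoid $M = \langle A \rangle$ is generated by a set $A$ of nonzero vectors. A \emph{representation} of $m \in M$ is an expression of $m$ as an unordered sum of elements of $A$, with repetitions allowed. An \emph{atom} is a nonzero element of $M$ that is not a sum of two nonzero elements of $M$. Thus, the atoms are the elements $a \in A$ whose only representation is the one-term sum $a$. A \emph{factorization} of $m$ is a representation consisting of atoms, its \emph{length} is its number of terms, and $\mathsf L_M(m)$ is the set of lengths of the factorizations of $m$.

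For an integral domain $D$, the \emph{monoid algebra} $D[M]$ consists of the finite sums $\sum_{m \in M} c_m X^m$ with $c_m \in D$, multiplied according to the rule $X^s X^t = X^{s+t}$.

\section{A Simultaneous Realization of All Sets $L \subseteq \nn_{\ge 2}$}
\label{sec:realization}

Our construction rests on the monoid $M_\pp := \langle 1/p : p \in \pp \rangle \subseteq \qq$. The properties we need are well known (see \cite[Example~2.1]{AAZ90} and \cite[Proposition~3.1]{GG25}), and we prove them to keep the argument self-contained.

\begin{lemma} \label{lem:primes}
The monoid $M_\pp$ has the following properties.
\begin{enumerate}
\item Let $q = \sum_{p \in \pp} c_p/p$, where the $c_p \in \nn_0$ are almost all zero. If $c_p \ne 0$ and $p \nmid \mathsf d(q)$, then $c_p/p \ge 1$.
\item If $p \in \pp$ and $k \in \nn$ with $k < p$, then the only representation of $k/p$ consists of $k$ copies of $1/p$.
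\item $M_\pp$ satisfies the {\rm ACCP}.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The denominator of $c_p/p = q - \sum_{r \ne p} c_r/r$ is not divisible by $p$, whence $p \mid c_p$.
\smallskip

(2) Since $k/p < 1$, part~(1) excludes every prime other than $p$.
\smallskip

(3) Suppose that $(q_n)_{n \ge 0}$ is a sequence in $M_\pp$ with $q_{n-1} - q_n \in M_\pp \setminus \{0\}$ for all $n \in \nn$. Choose primes $r_n$ with $q_{n-1} - q_n \in 1/r_n + M_\pp$. Then
\[
	q_0 \in \frac1{r_1} + \dots + \frac1{r_n} + M_\pp \qquad \text{for all } n \in \nn.
\]
By part~(1), a representation of $q_0$ involves at most $\mathsf d(q_0) + q_0$ distinct primes. Hence $(r_n)_{n \ge 1}$ takes only finitely many values. If $r$ is the largest of them, then $q_0 \ge n/r$ for all $n \in \nn$, which is impossible.
\end{proof}

Let $\Omega := \{L : \emptyset \ne L \subseteq \nn_{\ge 2}\}$, and consider the vector space
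\[
	V := \qq \oplus \bigoplus_{L \in \Omega} \qq e_L
\]
with basis $\{1\} \cup \{e_L : L \in \Omega\}$. For $L \in \Omega$ and $\ell \in L$, we set
\begin{equation} \label{eq:generators}
	b_L := e_L + 1 \qquad \text{and} \qquad a_{L,\ell} := b_L - \frac{\ell-1}{p_\ell}.
\end{equation}
Let $M$ be the submonoid of $V$ generated by
\[
	A := \{1/p : p \in \pp\} \cup \{a_{L,\ell} : L \in \Omega, \ \ell \in L\}.
\]
Since $p_\ell > \ell$, the monoid $M$ is positive.

\begin{prop} \label{prop:realization}
Every element of $A$ is an atom of $M$. For each $L \in \Omega$, the factorizations of $b_L$ are precisely
\begin{equation} \label{eq:factorizations}
	b_L = a_{L,\ell} + \underbrace{\frac1{p_\ell} + \dots + \frac1{p_\ell}}_{\ell - 1 \text{ terms}} \qquad (\ell \in L).
\end{equation}
In particular, $\mathsf L_M(b_L) = L$.
\end{prop}

\begin{proof}
For each $L \in \Omega$, the $e_L$-coordinate of a sum of elements of $A$ counts its terms of the form $a_{L,k}$. Therefore a representation of a rational number contains only reciprocals of primes, while a representation of an element of $e_L + \qq$ consists of exactly one term $a_{L,k}$, with $k \in L$, together with reciprocals of primes.

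By Lemma~\ref{lem:primes}(2), it follows that each $1/p$ is an atom. Next, a representation of $a_{L,\ell}$ has the form $a_{L,k} + q$ with $q \in M_\pp$, and then
\[
	\frac{k-1}{p_k} = \frac{\ell-1}{p_\ell} + q.
\]
As $\ell \ge 2$, this gives a representation of $(k-1)/p_k$ containing $1/p_\ell$. Lemma~\ref{lem:primes}(2) forces $k = \ell$, and so $q = 0$. Thus, $a_{L,\ell}$ is an atom.

The sums in~\eqref{eq:factorizations} are therefore factorizations. Conversely, a factorization of $b_L$ consists of one atom $a_{L,\ell}$, with $\ell \in L$, and reciprocals of primes adding up to $(\ell-1)/p_\ell$. By Lemma~\ref{lem:primes}(2), these are $\ell-1$ copies of $1/p_\ell$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

It remains to pass from $M$ to $D[M]$. This is done by the standard comparison of highest and lowest terms, which we carry out in full (for general results of this kind, see \cite[Theorems~8.1 and~11.1]{Gi84} and \cite[Theorem~13]{AJ15}).

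\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $M \subseteq V$ be the positive monoid defined in Section~\ref{sec:realization}. Choose a total order on the basis of $V$, and declare that $v > w$ if the first nonzero coordinate of $v - w$ is positive. This is a translation-invariant total order on $V$, and $0$ is the least element of $M$. For a nonzero $f \in D[M]$, let $\deg f$ and $\ord f$ be the largest and the smallest exponent occurring in $f$, and let $\lc(f)$ be the coefficient of $X^{\deg f}$. Since $D$ is a domain, for all nonzero $f, g \in D[M]$ we have $fg \ne 0$ and
\begin{equation} \label{eq:degree}
	\deg fg = \deg f + \deg g, \qquad \ord fg = \ord f + \ord g, \qquad \lc(fg) = \lc(f) \lc(g).
\end{equation}

We first verify the ACCP. Let $\sigma \colon V \to \qq$ be the sum of the coordinates. Since $\sigma(1/p) = 1/p$ and $\sigma(a_{L,\ell}) = (2p_\ell - \ell + 1)/p_\ell$, the map $\sigma$ sends $M \setminus \{0\}$ into $M_\pp \setminus \{0\}$. Suppose that nonzero elements of $D[M]$ satisfy $f_{n-1} = f_n g_n$ for all $n \in \nn$. Then
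\[
	\sigma(\deg f_{n-1}) = \sigma(\deg f_n) + \sigma(\deg g_n)
\]
in $M_\pp$. By Lemma~\ref{lem:primes}(3), for all large $n$ we have $\sigma(\deg g_n) = 0$, whence $\deg g_n = 0$ and $g_n \in D$. For these $n$, the equality $\lc(f_{n-1}) = \lc(f_n) g_n$ holds in $D$. As $D$ satisfies the ACCP, almost all $g_n$ are units. Hence $D[M]$ satisfies the ACCP.

Now suppose that $fg = X^m$ with $f, g \in D[M]$ and $m \in M$. By~\eqref{eq:degree}, the nonnegative differences $\deg f - \ord f$ and $\deg g - \ord g$ add up to $0$, and $\lc(f)\lc(g) = 1$. Thus,
\[
	f = uX^s \quad \text{and} \quad g = u^{-1}X^t, \qquad \text{where } u \in D^\times, \ s,t \in M, \text{ and } s + t = m.
\]
The case $m = 0$ shows that $D[M]^\times = D^\times$. It follows that $X^s$ is an atom of $D[M]$ if and only if $s$ is an atom of $M$, and that, up to units, the factorizations of $X^m$ are the products $X^{s_1} \cdots X^{s_\ell}$ for which $s_1 + \dots + s_\ell$ is a factorization of $m$. Proposition~\ref{prop:realization} now yields
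\[
	\mathsf L_{D[M]}\big(X^{b_L}\big) = \mathsf L_M(b_L) = L \qquad \text{for every } L \in \Omega. \qedhere
\]
\end{proof}

Two further results of~\cite{GG25}, neither of which is needed for Theorem~\ref{thm:main}, can be recovered by the same means.

\begin{remark}
(1) In \cite[Proposition~4.1]{GG25}, each $L \in \Omega$ with $\min L > 2$ is realized by uncountably many elements. Suppose that we take a basis vector $e_{L,t}$ for each $(L,t) \in \Omega \times \rr$, with generators as in~\eqref{eq:generators} for each of them. Then the proofs above apply unchanged, and every $L \in \Omega$ is the length set of uncountably many pairwise non-associated monomials.
\smallskip

(2) In \cite[Section~3]{GG25}, a single set $L \in \Omega$ is realized in a submonoid of $\qq_{\ge 0}$ satisfying the ACCP. This also follows from Lemma~\ref{lem:primes} if, as in~\cite{GS18}, one uses generators close to $1/\ell$. Choose pairwise distinct primes $r_\ell > \ell(\ell+1)$ for $\ell \in L$, and let $N$ be generated by the union of the sets
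\[
	B_\ell := \Big\{ \frac{j}{r_\ell} : j \in \nn \ \text{ and } \ \frac1{\ell+1} < \frac{j}{r_\ell} < \frac1{\ell-1} \Big\} \qquad (\ell \in L).
\]
Since $N \subseteq M_\pp$, it satisfies the ACCP. Write $r_\ell$ as a sum of $\ell$ integers, each equal to $\lfloor r_\ell/\ell \rfloor$ or $\lceil r_\ell/\ell \rceil$, and divide by $r_\ell$. The resulting terms differ from $1/\ell$ by less than $1/(\ell(\ell+1))$, so $1$ is a sum of $\ell$ elements of $B_\ell$.

Conversely, consider any representation of $1$ with a term in $B_\ell$. By Lemma~\ref{lem:primes}(1), its terms from $B_\ell$ add up to at least $1$. Hence it has no other terms, and the bounds defining $B_\ell$ show that it has exactly $\ell$ terms. Each of them is an atom: otherwise, splitting it would give a longer representation of $1$ that still has a term in $B_\ell$, because $\ell \ge 2$. Therefore $\mathsf L_N(1) = L$.
\end{remark}

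\end{document}
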